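\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\enc}{enc}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\MFL}{MFL}
\DeclareMathOperator{\MLR}{MLR}
\newcommand{\Rin}{R_{\mathrm{in}}}
\newcommand{\Rout}{R_{\mathrm{out}}}

\title{Brownian loops enclosing a large area
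\footnotetext{2020 MS Classification: 60J65, 60F10, 60D05, 82B24.
{\it Key words and phrases}: Brownian loop, enclosed area, phase boundary,
convex hull, local roughness, large deviations.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the fluctuations of a planar Brownian loop of duration $T$
conditioned to enclose an area at least $\pi T^2$, a model of a phase boundary
introduced by Hammond and Peres. The conditioned loop is coupled with an explicit
Gaussian perturbation of a circle, with an error at most $T^{\varepsilon}$. It
follows that its inradius and outradius differ from $T$ by exactly the order
$T^{1/2}$, and we identify their joint limit law. The bound known so far was
$T^{2/3+\varepsilon}$. We also show that the longest facet of the convex hull and
the maximal local roughness are asymptotic in probability to
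$(4/\pi)^{1/3}T^{2/3}(\log T)^{1/3}$ and
$\frac18(3/\pi^2)^{1/3}T^{1/3}(\log T)^{2/3}$, respectively.
\end{abstract}

\section{Introduction}

A droplet of one phase immersed in another is a classical object of statistical
mechanics. Its macroscopic shape solves an isoperimetric problem (see \cite{DKS}).
In the plane, the boundary of a droplet of size $T$ is expected to display three
further scales. It should deviate from the optimal shape by about $T^{1/2}$, its
convex hull should consist of segments of length about $T^{2/3}$, and it should
retreat from these segments by about $T^{1/3}$. This article is concerned with the
continuum model of these phenomena proposed by Hammond and Peres \cite{HP}.

For a closed curve $F$, let $\enc F$ be the region it encloses, i.e.\ the union of
its range and all bounded components of the complement of the range. Let
$X=(X(t))_{0\leq t\leq T}$ be a standard planar Brownian bridge from $0$ to $0$,
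conditioned on the event
$$|\enc X|\geq \pi T^2 .$$
We write $\Rin(X)$ for the radius of the largest disc contained in $\enc X$, and
$\Rout(X)$ for that of the smallest disc containing it. The maximal facet length
$\MFL(X)$ is the length of the longest segment in the boundary of the convex hull
$\conv X$. The maximal local roughness $\MLR(X)$ is the largest distance from a
point of $\partial\enc X$ to $\partial\conv X$. The main result of \cite{HP} shows
that for every $\varepsilon>0$, with probability tending to one,
\begin{equation}\label{eq:HP}
T-T^{2/3+\varepsilon}\leq \Rin(X)\leq\Rout(X)\leq T+T^{2/3+\varepsilon}.
\end{equation}
To our knowledge, the true order of these deviations has remained open, and so has
the asymptotic behaviour of $\MFL(X)$ and $\MLR(X)$.

More is known in discrete models. For the subcritical random cluster droplet of area
$n^2$, following the work of Alexander \cite{A} and of Uzun and Alexander \cite{UA},
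Hammond \cite{H1,H2} proved that $\MFL$ and $\MLR$ are of order
\begin{equation}\label{eq:H}
n^{2/3}(\log n)^{1/3}\qquad\text{and}\qquad n^{1/3}(\log n)^{2/3},
\end{equation}
with different constants in the upper and lower bounds. D'Alimonte and Panis
\cite{DP} obtained the same orders for an oriented random walk under an area
constraint. Gaussian fluctuations on the square-root scale were established by
Dobrushin and Hryniv \cite{DH1,DH2} for the graph of a random walk and for an open
Ising interface with a prescribed area. The area under a graph is a linear functional
of the path. The area enclosed by a self-intersecting loop is not even a continuous
one.

We resolve all three scales for the model of Hammond and Peres. Identify the plane
with $\C$ and consider the Gaussian loop
\begin{equation}\label{eq:G}
G(s)=\sum_{k\in\Z\setminus\{0,1\}}\frac{\xi_k}{2\pi\sqrt{k(k-1)}}\,e^{2\pi iks},
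\end{equation}
where the real and imaginary parts of all the $\xi_k$ are independent standard normal
variables. Our first result (see Theorem \ref{thm:coupling}) is that for every
$\varepsilon>0$ one can couple $X$ and $G$ so that, with probability tending to one,
\begin{equation}\label{eq:main1}
\max_{0\leq s\leq1}\Big|X(Ts)-\Phi\big(Te^{2\pi is}+\sqrt T\,G(s)\big)\Big|
\leq T^{\varepsilon}
\end{equation}
for some random isometry $\Phi$ of the plane. We deduce (see Theorem
\ref{thm:radii}) that
\begin{equation}\label{eq:main2}
T^{-1/2}\big(\Rout(X)-T,\ T-\Rin(X)\big)
\end{equation}
converges in law to an explicit vector with almost surely positive coordinates. Thus
the correct exponent in \eqref{eq:HP} is $1/2$. The error in \eqref{eq:main1} is also
far below the scale of the local roughness, and this leads to (see Theorem
\ref{thm:local})
\begin{equation}\label{eq:main3}
\frac{\MFL(X)}{T^{2/3}(\log T)^{1/3}}\longrightarrow\Big(\frac4\pi\Big)^{1/3},
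\qquad
\frac{\MLR(X)}{T^{1/3}(\log T)^{2/3}}\longrightarrow
\frac18\Big(\frac3{\pi^2}\Big)^{1/3}
\end{equation}
in probability. The orders agree with \eqref{eq:H}, and here the constants in the
upper and lower bounds coincide. We do not study the second-order terms in
\eqref{eq:main3}. By Brownian scaling, all the results apply to any loop whose
prescribed area is large compared with its duration.

Let us explain where the difficulty lies. The conditioning event has probability
roughly $e^{-2\pi^2T}$, and a deviation of size $u\sqrt T$ from the circle costs only
a further factor $e^{-cu^2}$. Any unbounded error in the exponent therefore hides the
scale $T^{1/2}$. As in \cite{HP}, we use an inscribed polygon and the isoperimetric
inequality, but the latter serves only for a first localization. We then write the
enclosed area as the signed area of the polygon plus a remainder. The signed area is a
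quadratic form, which we diagonalize in the manner of L\'evy \cite{L}. A separation
theorem of plane topology shows that the remainder is a sum of many local terms. Hence
it is nearly deterministic, and its value, which we never compute, cancels under the
conditioning. The constants in \eqref{eq:main3} come from two variational problems for
Brownian motion with parabolic drift, the process studied by Groeneboom \cite{G}.

Section 2 fixes the notation and collects the properties of the Brownian loop that we
need. Section 3 compares the enclosed area with the signed one. In Section 4 we prove
\eqref{eq:main1}, and in Section 5 we derive its geometric consequences.

\section{Preliminaries}

\subsection{Notation}

Let $\T=\R/\Z$, with the distance $d(s,t)\in[0,\frac12]$. A loop is a continuous map
$F:\T\to\C$, and $\|F\|$ is its supremum norm. We write $B(z,r)$ for an open disc, and
$|\cdot|$ for the modulus, the area or the cardinality. Put $A(F)=|\enc F|$. This is a
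Borel function of $F$, as the set $\{(F,x):x\notin\enc F\}$ is open.

The energy of an absolutely continuous loop is $\mathcal E(F)=\frac12\int_\T|F'|^2$.
The perimeter of $\conv F$ is at most the length of $F$, so the isoperimetric and
Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:iso}
4\pi|\conv F|\leq\Big(\int_\T|F'|\Big)^2\leq2\mathcal E(F).
\end{equation}

For an integer $N\geq100$ let $s_j=j/N$ and $I_j=[s_j,s_{j+1}]$, with indices taken
modulo $N$. We denote by $F_N$ the polygonal loop which agrees with $F$ at each $s_j$
and is affine on each $I_j$. We also set
$$\osc_j(F)=\max_{s\in I_j}|F(s)-F(s_j)|,\qquad
S(F)=\frac12\sum_j\Im\big(\overline{F(s_j)}F(s_{j+1})\big),$$
$$\Delta(F)=A(F)-S(F).$$
Thus $S(F)$ is the signed area of $F_N$. Both $S$ and $\Delta$ are invariant under
translations and rotations. The unit circle is parametrized by
$\chi(s)=e^{2\pi is}$, and we have $\|\chi-\chi_N\|\leq5N^{-2}$.

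The large parameter is $\rho=\sqrt T$. We fix $\gamma\in(0,\frac1{16}]$ and, in all
probabilistic statements, take
\begin{equation}\label{eq:N}
N=\lceil\rho^{2-4\gamma}\rceil .
\end{equation}
Estimates involving $\rho$ are claimed for all sufficiently large $\rho$. The letters
$c,C$ stand for positive constants which do not depend on $\rho$ or $N$ and may change
from line to line.

\subsection{Brownian loop}

Let $\beta$ be a standard planar Brownian motion and let $W(s)=\beta(s)-s\beta(1)$ be
the Brownian loop of duration one. It is independent of $\beta(1)$, and the law of its
increments is invariant under cyclic shifts of time. By scaling,
$\rho^{-1}X(T\,\cdot)$ has the law of $W$ conditioned on
$$\mathcal C=\{A(W)\geq\pi\rho^2\}.$$
The density of $W|_{[0,1/2]}$ with respect to the Wiener measure is
$2e^{-|W(1/2)|^2}$. This gives the following comparison.
\begin{itemize}
\item[(B)] An event determined by the increments of $W$ on an arc of length at most
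$\frac12$ has at most twice the probability of the same event for the increments of
Brownian motion.
\end{itemize}

Consider the discrete Fourier coefficients
$$c_k=\frac1N\sum_jW(s_j)\chi(s_j)^{-k},\qquad
E_k=2N^2\sin^2(\pi k/N)\,|c_k|^2,\qquad k\in\Z/N\Z.$$
The vertices of $W_N$ have density proportional to $e^{-\mathcal E(W_N)}$, and
$\mathcal E(W_N)=\sum_{k\neq0}E_k$ by Parseval's identity. Hence the $c_k$, $k\neq0$,
are independent rotationally invariant Gaussian variables, and the $E_k$ are standard
exponential. The restrictions of $W-W_N$ to the intervals $I_j$ are Brownian bridges,
independent of each other and of $W_N$. In particular, the loop
$$Y=W-c_0-c_1\chi_N$$
is independent of $c_1$. Its law is invariant under rotations.

Parseval's identity also gives $S(W)=\frac N2\sum_k\sin(2\pi k/N)|c_k|^2$. With
$\lambda=2N\tan(\pi/N)$, this reads
\begin{equation}\label{eq:U}
\lambda S(W)=E_1+U,\qquad U=-E_{-1}+\sum_{2\leq k<N/2}t_k(E_k-E_{-k}),
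\end{equation}
where $t_k=\tan(\pi/N)/\tan(\pi k/N)\in(0,1/k]$. Note that $U=\lambda S(Y)$ and
\begin{equation}\label{eq:expU}
\E e^{qU}=\frac1{1+q}\prod_{2\leq k<N/2}\frac1{1-q^2t_k^2}\leq C,
\qquad 0\leq q\leq\tfrac53.
\end{equation}
Setting $\Lambda=\lambda\pi\rho^2=2\pi^2\rho^2+o(1)$, we obtain
\begin{equation}\label{eq:C}
\mathcal C=\{E_1+U+\lambda\Delta(W)\geq\Lambda\}.
\end{equation}

The loop \eqref{eq:G} appears when $\P$ is tilted by $e^U$. Let
$\hat c_k=\int_\T W\chi^{-k}$. For $k\neq0$ these are independent rotationally
invariant Gaussian variables, and $\hat E_k=2\pi^2k^2|\hat c_k|^2$ is standard
exponential.

\begin{prop}\label{prop:Q}
As $N\to\infty$, $e^U$ converges in $L^1(\P)$ to the density of a probability measure
$\Q$. Under $\Q$, the loop $G=W-\hat c_0-\hat c_1\chi$ has the law \eqref{eq:G}, and
$\Q(\|Y-G\|>N^{-2/3})\to0$.
\end{prop}

\begin{proof}
The sums $U^{(K)}=-\hat E_{-1}+\sum_{k=2}^K(\hat E_k-\hat E_{-k})/k$ converge in $L^2$
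to a variable $U^{(\infty)}$. For fixed $k$ we have $t_k\to1/k$ and
$E_{\pm k}\to\hat E_{\pm k}$ almost surely. The terms with $k>K$ in \eqref{eq:U} have
mean zero and total variance at most $2/K$. Hence $U\to U^{(\infty)}$ in probability.
The bound \eqref{eq:expU} holds for $U^{(K)}$ as well, so both $e^U$ and
$e^{U^{(K)}}$ converge to $e^{U^{(\infty)}}$ in $L^1$.

Since $\E e^{U^{(K)}}=K/(K+1)$, the limit is a probability density. Tilting by
$e^{U^{(K)}}$ keeps the coefficients independent and gives $\hat c_k$ a density
proportional to $\exp(-2\pi^2k(k-1)|z|^2)$, for $|k|\leq K$, $k\neq0,1$. Letting
$K\to\infty$ identifies the law of $G$.

Finally, for $k=0,1$ the variable $c_k-\hat c_k=\sum_{l\neq0}\hat c_{k+lN}$ has second
moment at most $CN^{-2}$ under $\P$. The last claim follows from $\Q\ll\P$ and
\[\|Y-G\|\leq|c_0-\hat c_0|+|c_1-\hat c_1|+5|\hat c_1|N^{-2}.\qedhere\]
\end{proof}

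\subsection{Exponential inequalities}

The remainder $\Delta(W)$ will be controlled by the oscillations of $Y$. Put
$\omega_j=\osc_j(Y)+1/N$ and
$$V=\frac\rho N\sum_j\omega_j,\qquad
b=\sum_j\omega_j\ind_{\{\omega_j>\rho/(4N)\}},\qquad
\Sigma=N\sum_j\omega_j^2 .$$

\begin{prop}\label{prop:exp}
We have $\E e^{\rho b/64}\leq5$. Moreover, for every $q>0$ there is $C=C(q)$ such that
$\E e^{qV}\leq e^{C\rho^{2\gamma}}$.
\end{prop}

\begin{proof}
The event $\{|\beta(1)|\leq2,\ |c_1|\leq1\}$ is independent of $Y$ and has probability
at least $\frac14$. On this event
$$\omega_j\leq\osc_j(\beta)+10/N\leq N^{-1/2}\zeta_j,\qquad
\text{where }\ \zeta_j=1+\sqrt N\osc_j(\beta).$$
The $\zeta_j$ are independent copies of $\zeta=1+\max_{[0,1]}|\beta|$, and
$\E e^{\zeta^2/8}<\infty$. If in addition $\omega_j>\rho/(4N)$, then
$\zeta_j>\rho/(4\sqrt N)$ and $\rho\omega_j/64\leq\zeta_j^2/16$. Therefore
$$\E e^{\rho b/64}\leq
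4\Big(1+\E\big[e^{\zeta^2/16};\ \zeta>\rho/(4\sqrt N)\big]\Big)^N
\leq4\big(1+Ce^{-c\rho^{4\gamma}}\big)^N\leq5.$$
Since $\E e^{\theta\zeta}\leq e^{C\theta}$ for $0\leq\theta\leq1$, we also get
\[\E e^{qV}\leq4\big(\E\exp(q\rho N^{-3/2}\zeta)\big)^N
\leq4e^{Cq\rho/\sqrt N}\leq4e^{Cq\rho^{2\gamma}}.\qedhere\]
\end{proof}

\section{Area estimates}

The three lemmas of this section are deterministic. They concern a loop
\begin{equation}\label{eq:setting}
Z=R\chi_N+g,\qquad R>0,\qquad \|g\|\leq R/25,
\end{equation}
and numbers $w_j\geq\osc_j(g)+5RN^{-2}$. We write $\ell=R/N$ and $z_j=Z(s_j)$. For
$F\in\{Z,Z_N\}$ the loop $g^F=F-R\chi$ agrees with $g$ at each $s_j$ and satisfies
\begin{equation}\label{eq:gF}
\|g^F\|\leq R/20,\qquad \osc_j(g^F)\leq w_j.
\end{equation}
In particular, both $Z$ and $Z_N$ wind once around the origin. By a run we mean a set
of cyclically consecutive indices.

\begin{lem}\label{lem:two}
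Let $x=F(s)$ and $x'=\tilde F(s')$, where $F,\tilde F\in\{Z,Z_N\}$ and $s\in I_j$.
Assume that $x$ and $x'$ lie on one half-line from the origin, or that $x'-x$ is a
nonnegative multiple of $\chi(s)$. Then there is a run $J\ni j$ such that
$|x-x'|\leq6\sum_{i\in J}w_i$ and
$$|J|\leq2\qquad\text{or}\qquad |J|\ell\leq\sum_{i\in J}w_i.$$
\end{lem}

\begin{proof}
Let $\nu=x/|x|$ in the first case and $\nu=\chi(s)$ in the second. Then $x-x'$ is
parallel to $\nu$. By \eqref{eq:gF}, both $\chi(s)$ and $\chi(s')$ make an angle at
most $\arcsin\frac1{10}$ with $\nu$, and so does their bisector. The chord
$\chi(s)-\chi(s')$ is orthogonal to the bisector. Hence its component orthogonal to
$\nu$ has length at least $0.99|\chi(s)-\chi(s')|\geq6d(s,s')$. Writing
$D=|g^F(s)-g^{\tilde F}(s')|$, we get
$$6R\,d(s,s')\leq0.99R|\chi(s)-\chi(s')|\leq D,\qquad |x-x'|\leq3D.$$
Let $J\ni j$ be the shortest run whose intervals cover the shorter arc between $s$ and
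$s'$. Then $D\leq2\sum_{i\in J}w_i$ and $d(s,s')\geq(|J|-2)/N$. This gives the bound on
$|x-x'|$, as well as $3(|J|-2)\ell\leq\sum_{i\in J}w_i$. It remains to note that
$3(|J|-2)\geq|J|$ when $|J|\geq3$.
\end{proof}

Next we bound the remainder, allowing $Z$ to move backwards on some of the intervals.
Put $w_j^*=w_j\ind_{\{w_j>\ell/2\}}$ and $w^*=\sum_jw_j^*$.

\begin{lem}\label{lem:crude}
There is an absolute constant $C$ such that
$$|\Delta(Z)|\leq C\Big(\ell\sum_jw_j+(w^*)^2\Big).$$
\end{lem}

\begin{proof}
Let $r_-(\theta)$ and $r_+(\theta)$ be the smallest and the largest modulus of a point
of $Z(\T)\cup Z_N(\T)$ with argument $\theta$. Both loops wind around the origin, so
\begin{equation}\label{eq:sandwich}
\{re^{i\theta}:r<r_-(\theta)\}\subset\enc F\subset
\{re^{i\theta}:r\leq r_+(\theta)\},\qquad F\in\{Z,Z_N\}.
\end{equation}
Let $\vartheta$ be a continuous argument of $Z_N$ on $[0,1]$. Then
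$S(Z)=\frac12\int_0^1|Z_N|^2\vartheta'$, and
$\int_0^1\varphi(\vartheta)\vartheta'=\int_0^{2\pi}\varphi$ for every bounded Borel
$2\pi$-periodic function $\varphi$. Consequently, each of $A(Z)$ and $S(Z)$ differs
from $\frac12\int_0^{2\pi}r_-^2$ by at most
$\frac12\int_0^1(r_+^2-r_-^2)(\vartheta)|\vartheta'|$. Since $r_+\leq2R$ and
$|\vartheta'|\leq2|Z_N'|/R$, we obtain
\begin{equation}\label{eq:width}
|\Delta(Z)|\leq C\sum_j|z_{j+1}-z_j|\,\delta_j\leq C\sum_j(7\ell+w_j^*)\delta_j.
\end{equation}
Here $\delta_j$ is the largest distance from a point of $Z_N(I_j)$ to a point of
$Z(\T)\cup Z_N(\T)$ with the same argument.

Call a run $J$ heavy if $|J|\ell\leq\sum_{i\in J}w_i$. As $w_i\leq\ell/2+w_i^*$, a
heavy run satisfies
$$|J|\ell\leq\sum_{i\in J}w_i\leq2\sum_{i\in J}w_i^*\leq2w^*.$$
Let $J^*$ be the union of all heavy runs. In a minimal family of heavy runs covering
$J^*$, every index is covered at most twice. Hence $|J^*|\leq4w^*/\ell$. By Lemma
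\ref{lem:two},
$$\delta_j\leq6(w_{j-1}+w_j+w_{j+1})+12w^*\ind_{\{j\in J^*\}}.$$
We insert this into \eqref{eq:width}. The last term contributes at most
$Cw^*(\ell|J^*|+w^*)\leq C(w^*)^2$. The others contribute at most
$C\ell\sum_jw_j+Cw^*(\ell+w^*)$. Since $w^*\leq\sum_jw_j$, the lemma follows.
\end{proof}

When all the oscillations are small, the remainder splits exactly into local terms.
Define
$$y_j=z_j+7\ell\chi(s_j),$$
$$D_j=\big\{x\in B(z_j,14\ell):\ |x-z_j|\leq|x-z_{j+i}|\text{ for all }|i|\leq13\big\}.$$
Let $O_j(F)$ be the set of points that can be joined to $y_j$ by a path in
$B(z_j,38\ell)\setminus F([s_{j-13},s_{j+13}])$, and put
$$\Delta_j(Z)=|D_j\cap O_j(Z_N)|-|D_j\cap O_j(Z)|.$$
This definition makes sense for every loop $Z$. For fixed $R$, $N$ and $j$, it gives a
Borel function of the increments of $Z$ on $[s_{j-13},s_{j+13}]$, bounded in modulus by
$196\pi\ell^2$.

We will use Janiszewski's theorem (see \cite[Section 1.1]{P}). It states that if two
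closed subsets of the Riemann sphere have connected intersection, and neither of them
separates two given points, then their union does not separate these points.

\begin{lem}\label{lem:local}
If $w_j\leq\ell/2$ for all $j$, then $\Delta(Z)=\sum_j\Delta_j(Z)$.
\end{lem}

\begin{proof}
We have $|Z_N-R\chi|\leq R/20$ and, away from the vertices,
$|Z_N'-R\chi'|\leq R/2+4\pi^2R/N\leq R$. Hence $\Im(\overline{Z_N}Z_N')>0$. So $Z_N$ is
a simple positively oriented polygon, and $\Delta(Z)=A(Z)-A(Z_N)$.

Let $F\in\{Z,Z_N\}$ and $k=Nd(s,s_j)$. Then $|g^F(s)-g(s_j)|\leq(k+2)\ell/2$ and
$4k\ell\leq R|\chi(s)-\chi(s_j)|\leq2\pi k\ell$, so that
\begin{equation}\label{eq:dist}
(3.5k-1)\ell\leq|F(s)-z_j|\leq(7k+1)\ell.
\end{equation}
In particular, the vertices are distinct, and $D_i\cap D_j\neq\emptyset$ implies
$Nd(s_i,s_j)\leq13$. The sets $D_j$ therefore overlap only in null sets.

There are no heavy runs, so Lemma \ref{lem:two} now gives $|x-x'|\leq6\ell$. By its
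first case and \eqref{eq:sandwich}, the symmetric difference of $\enc Z$ and $\enc Z_N$
lies within $6\ell$ of $Z_N(\T)$. It is thus within $13\ell$ of the set of vertices,
and so it is covered by the $D_j$. By the second case, the half-line from $y_j$ in the
direction $\chi(s_j)$ misses both loops. Hence $y_j\notin\enc F$. It remains to prove
that
\begin{equation}\label{eq:loc}
D_j\setminus\enc F=D_j\cap O_j(F).
\end{equation}

Write $B=B(z_j,38\ell)$. By \eqref{eq:dist},
$B\setminus F([s_{j-13},s_{j+13}])=B\setminus F(\T)$, which yields the inclusion
$\supset$ in \eqref{eq:loc}. For the converse, take $x\in D_j\setminus\enc F$. Consider
the connected set $\Gamma=F(\{s:Nd(s,s_j)\geq5\})$, and let $\Gamma'$ be the union of
$\Gamma$ and the complement of $B$ in the Riemann sphere. By \eqref{eq:dist} again,
$$F(\T)\cap\Gamma'=\Gamma,\qquad \Gamma'\cap B(z_j,14\ell)=\emptyset.$$
The points $x$ and $y_j$ are not separated by $\Gamma'$, because both lie in
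$B(z_j,14\ell)$. They are not separated by $F(\T)$, because both lie outside $\enc F$.
By Janiszewski's theorem they are joined by a path in the complement of
$F(\T)\cup\Gamma'$, which is $B\setminus F(\T)$. Thus $x\in O_j(F)$.
\end{proof}

\begin{prop}\label{prop:conc}
There is a number $m=m(\rho)$, with $|m|\leq C\rho^{2\gamma}$, such that
$$\P\big(|\Delta(\rho\chi_N+W)-m|>\rho^{-1/2}\big)\leq e^{-c\rho^{4\gamma}}.$$
\end{prop}

\begin{proof}
Take $R=\rho$, $g=W$ and $w_j=\osc_j(W)+1/N$. By Gaussian tail bounds, the hypotheses
of Lemma \ref{lem:local}, including \eqref{eq:setting}, fail with probability at most
$Ce^{-c\rho^2}+CNe^{-c\rho^2/N}\leq e^{-c\rho^{4\gamma}}$.

Divide the indices into three runs of nearly equal length, and divide each run
according to the residue modulo $26$. In each of the resulting $78$ classes, the
intervals $[s_{j-13},s_{j+13}]$ have disjoint interiors and lie in one arc of length at
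most $\frac12$. If the increments of $W$ on this arc are replaced by those of Brownian
motion, the corresponding variables $\Delta_j$ become independent. By (B) and
Hoeffding's inequality \cite{Ho}, the sum of the $\Delta_j$ over a class is within
$\rho^{-1/2}/78$ of a constant, except with probability at most
$$4\exp\Big(-\frac{c}{\rho N\ell^4}\Big)\leq4\exp\big(-c\rho^{1-12\gamma}\big)
\leq4\exp\big(-c\rho^{4\gamma}\big).$$
Let $m$ be the sum of the $78$ constants. The asserted inequality follows from Lemma
\ref{lem:local}.

Finally, $\ell\,\E\sum_jw_j\leq C\rho/\sqrt N$. Lemma \ref{lem:crude} and Markov's
inequality give $|\Delta(\rho\chi_N+W)|\leq C\rho^{2\gamma}$ with probability at least
$\frac12$. This forces $|m|\leq C\rho^{2\gamma}$.
\end{proof}

\section{Gaussian approximation}

Our first task is to show that the large area is produced by just one of the
coefficients $c_1$ and $c_{-1}$. For this we need only a qualitative form of stability
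in \eqref{eq:iso}.

\begin{lem}\label{lem:stab}
For every $\varepsilon>0$ there is $\eta>0$ with the following property. If
$|\conv F|\geq\pi(1-\eta)$ and $\mathcal E(F)\leq2\pi^2(1+\eta)$, then
$$\min\big\{\mathcal E(F-a\chi),\ \mathcal E(\overline F-a\chi)\big\}\leq\varepsilon$$
for some $a\in\C$ with $|a|=1$.
\end{lem}

\begin{proof}
Suppose there is a sequence of counterexamples with $\eta\to0$. After translations, a
subsequence converges uniformly, and weakly in $H^1(\T)$, to a loop $F$ with
$|\conv F|\geq\pi$ and $\mathcal E(F)\leq2\pi^2$. Then equality holds throughout
\eqref{eq:iso}. So the energies converge and the convergence is strong in $H^1$.
Moreover, $|F'|=2\pi$ almost everywhere and $\conv F$ is a disc of radius one.

The loop $F$ visits every extreme point of this disc. As it has length $2\pi$ and
constant speed, it never leaves the boundary circle. A loop of degree zero covering the
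circle has length at least $4\pi$. Hence $F$ traverses the circle exactly once at
constant speed, which contradicts the choice of the sequence.
\end{proof}

For an event $\mathcal A$, we denote by $\mathcal A^*$ the same event for the reflected
loop $\overline W$. Then $\P(\mathcal A^*)=\P(\mathcal A)$ and
$\mathcal C^*=\mathcal C$. For $0<\varepsilon\leq\frac1{50}$ define
$$\mathcal G=\big\{\rho/2\leq|c_1|\leq2\rho,\ \ \Sigma\leq\varepsilon^2\rho^2\big\}.$$

\begin{lem}\label{lem:G}
There is $c=c(\varepsilon)>0$ such that
$\P\big(\mathcal C\setminus(\mathcal G\cup\mathcal G^*)\big)\leq e^{-\Lambda-c\rho^2}$.
\end{lem}

\begin{proof}
We may discard finitely many events of probability at most $e^{-\Lambda-c\rho^2}$. The
variable $\Sigma'=N\sum_j\max_{I_j}|W-W_N|^2$ is independent of $W_N$. It is a sum of
$N$ independent copies of a fixed variable which has a finite exponential moment. The
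energy $\mathcal E(W_N)$ is a sum of $N-1$ independent standard exponential variables.
Since $N=o(\rho^2)$, Chernoff's bound gives, for every fixed $x>0$,
\begin{equation}\label{eq:chernoff}
\P(\Sigma'\geq x\rho^2)\leq e^{-cx\rho^2},\qquad
\P\big(\mathcal E(W_N)\geq x\rho^2\big)\leq e^{-(x+o(1))\rho^2}.
\end{equation}
So we may assume that $\Sigma'$ and $\mathcal E(W_N)$ are at most $C\rho^2$. Then
$\|W-W_N\|=o(\rho)$ and $W_N$ has length $O(\rho)$. On $\mathcal C$ this yields
$$|\conv W_N|\geq(1-o(1))\pi\rho^2,\qquad
\mathcal E(W_N)\geq(1-o(1))2\pi^2\rho^2,$$
the second bound by \eqref{eq:iso}.

Put $\varepsilon'=\varepsilon^2/10$, and let $\eta$ correspond to $\varepsilon'$ in
Lemma \ref{lem:stab}. By the last lower bound, \eqref{eq:chernoff} and independence, we
may assume that $\Sigma'\leq\varepsilon'\rho^2$. By \eqref{eq:chernoff} we may also
assume that $\mathcal E(W_N)\leq2\pi^2\rho^2(1+\eta)$. After a possible reflection,
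Lemma \ref{lem:stab} gives $\mathcal E(W_N-a\rho\chi)\leq\varepsilon'\rho^2$ with
$|a|=1$. Polygonal interpolation does not increase the energy, so
$$2N^2\sin^2(\pi/N)\,|c_1-a\rho|^2+\mathcal E(Y_N)
=\mathcal E(W_N-a\rho\chi_N)\leq\varepsilon'\rho^2.$$
Hence $\rho/2\leq|c_1|\leq2\rho$ and
$\Sigma\leq3\big(2\mathcal E(Y_N)+\Sigma'+1\big)\leq\varepsilon^2\rho^2$.
\end{proof}

Lemma \ref{lem:crude} now confines $E_1$ to a much narrower window, namely
$$\mathcal H=\big\{|E_1-\Lambda|\leq\rho^{3\gamma}\big\}.$$
Observe that on $\mathcal H$ we have
\begin{equation}\label{eq:window}
\big||c_1|-\rho\big|\leq\rho^{3\gamma-1}.
\end{equation}

\begin{lem}\label{lem:H}
We have
$\P\big(\mathcal C\setminus(\mathcal H\cup\mathcal H^*)\big)
\leq e^{-\Lambda-\rho^{3\gamma}/5}$.
\end{lem}

\begin{proof}
Since $\sum_jY(s_j)=0$, on $\mathcal G$ we have
$$\|Y\|\leq\sum_j\omega_j\leq\sqrt\Sigma\leq\varepsilon\rho\leq|c_1|/25.$$
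So Lemma \ref{lem:crude} applies to a rotation of $W-c_0$, with $R=|c_1|$ and
$w_j=\omega_j$. Here $w^*\leq b$, and therefore
$\lambda|\Delta(W)|\leq C_0(V+b^2)$ with an absolute constant $C_0$. Furthermore,
$b\leq4\Sigma/\rho\leq4\varepsilon^2\rho$. Fix $\varepsilon$ so small that
$4C_0\varepsilon^2\leq1/640$. By \eqref{eq:C},
$$\mathcal C\cap\mathcal G\subset\{E_1\geq\Lambda-\Theta\},\qquad
\text{where }\ \Theta=U+C_0V+\rho b/640.$$
H\"older's inequality, \eqref{eq:expU} and Proposition \ref{prop:exp} give
$$\E e^{5\Theta/4}\leq\big(\E e^{5U/3}\big)^{3/4}\big(\E e^{10C_0V}\big)^{1/8}
\big(\E e^{\rho b/64}\big)^{1/8}\leq e^{C\rho^{2\gamma}}.$$
The variable $\Theta$ is a function of $Y$, so it is independent of $E_1$. Thus
\begin{align*}
\P\big((\mathcal C\cap\mathcal G)\setminus\mathcal H\big)
&\leq\P(E_1>\Lambda+\rho^{3\gamma})
+e^{-\Lambda}\,\E\big[e^\Theta;\ \Theta>\rho^{3\gamma}\big]\\
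&\leq e^{-\Lambda}\big(e^{-\rho^{3\gamma}}+e^{C\rho^{2\gamma}-\rho^{3\gamma}/4}\big).
\end{align*}
We conclude by reflection symmetry and Lemma \ref{lem:G}.
\end{proof}

\begin{thm}\label{thm:coupling}
Let $\varepsilon>0$. For each $T$ one can construct, on a common probability space, the
conditioned loop $X$, a loop $G$ with the law \eqref{eq:G} and a random isometry $\Phi$
of the plane, in such a way that the probability of
$$\max_{0\leq s\leq1}\Big|X(Ts)-\Phi\big(T\chi(s)+\sqrt T\,G(s)\big)\Big|
\leq T^\varepsilon$$
tends to one as $T\to\infty$.
\end{thm}

\begin{proof}
Choose $\gamma$ with $3\gamma<2\varepsilon$. Let $m$ be as in Proposition
\ref{prop:conc}, and put $\Lambda'=\Lambda-\lambda m$. Call an event negligible if its
probability is $o(e^{-\Lambda'})$. Since $|\Lambda'-\Lambda|\leq C\rho^{2\gamma}$, the
event in Lemma \ref{lem:H} is negligible. So is $\mathcal H\cap\mathcal H^*$, because
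$E_1$ and $E_{-1}$ are independent.

We first show that $\Delta(W)$ may be replaced by $m$ on $\mathcal H$. Let
$$p(R)=\P\big(|\Delta(R\chi_N+Y)-m|>\rho^{-1/2}\big).$$
We have $\rho\chi_N+W=c_0+(\rho+c_1)\chi_N+Y$, where $Y$ is rotationally invariant and
independent of $c_1$. Hence Proposition \ref{prop:conc} says that
$\E\,p(|\rho+c_1|)\leq e^{-c\rho^{4\gamma}}$. The variance of $c_1$ converges to a
positive number, so the density of $|\rho+c_1|$ on $[\rho-1,\rho+1]$ is bounded below
by a positive constant. Therefore
$$\int_{\rho-1}^{\rho+1}p(R)\,dR\leq Ce^{-c\rho^{4\gamma}}.$$
At the values allowed by $\mathcal H$, the density of $|c_1|$ is at most
$C\rho\,e^{-\Lambda+\rho^{3\gamma}}$. Using \eqref{eq:window}, we obtain
\begin{equation}\label{eq:negl}
\P\big(\mathcal H,\ |\Delta(W)-m|>\rho^{-1/2}\big)
=\E\big[p(|c_1|);\ \mathcal H\big]
\leq C\rho\,e^{-\Lambda+\rho^{3\gamma}-c\rho^{4\gamma}}.
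\end{equation}
So this event is negligible too.

Next, set $\mathcal D_\pm=\{E_1+U\geq\Lambda'\pm\lambda\rho^{-1/2}\}$. On
$\mathcal D_+\setminus\mathcal H$, either $E_1>\Lambda+\rho^{3\gamma}$ or
$U>\rho^{3\gamma}/2$. By independence and \eqref{eq:expU},
$$\P(\mathcal D_+\setminus\mathcal H)\leq e^{-\Lambda-\rho^{3\gamma}}
+e^{-\Lambda'}\E\big[e^U;\ U>\rho^{3\gamma}/2\big]=o(e^{-\Lambda'}).$$
Together with \eqref{eq:C} and \eqref{eq:negl}, this shows that, up to negligible
events,
\begin{equation}\label{eq:incl}
\mathcal D_+\subset\mathcal C\cap\mathcal H\subset\mathcal D_-.
\end{equation}

The loop $\widetilde Y=Y\overline{c_1}/|c_1|$ has the same law as $Y$ and is
independent of $c_1$. Also $U=\lambda S(\widetilde Y)$. Hence, uniformly over Borel
sets $\mathcal B$ of loops,
\begin{align*}
\P\big(\mathcal D_\pm,\ \widetilde Y\in\mathcal B\big)
&=\E\big[1\wedge e^{U-\Lambda'\mp\lambda\rho^{-1/2}};\ Y\in\mathcal B\big]\\
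&=e^{-\Lambda'}\big(\Q(Y\in\mathcal B)+o(1)\big),
\end{align*}
where we used \eqref{eq:expU} and Proposition \ref{prop:Q}. By \eqref{eq:incl}, we get
$\P(\mathcal C\cap\mathcal H)=(1+o(1))e^{-\Lambda'}$. Moreover, the law of
$\widetilde Y$ given $\mathcal C\cap\mathcal H$ is at total variation distance $o(1)$
from the law of $Y$ under $\Q$.

By Proposition \ref{prop:Q}, the loop $W$ conditioned on $\mathcal C\cap\mathcal H$ can
thus be coupled with $G$ so that $\|\widetilde Y-G\|\leq N^{-2/3}$ with probability
tending to one. Now
$$W=c_0+\frac{c_1}{|c_1|}\big(|c_1|\chi_N+\widetilde Y\big),$$
and on the last event \eqref{eq:window} gives
$$\big\||c_1|\chi_N+\widetilde Y-(\rho\chi+G)\big\|
\leq\rho^{3\gamma-1}+5\rho N^{-2}+N^{-2/3}\leq\rho^{2\varepsilon-1}.$$
The same holds for $\overline W$ conditioned on $\mathcal C\cap\mathcal H^*$. By the
first paragraph of the proof, $\P(\,\cdot\,|\,\mathcal C)$ is at total variation
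distance $o(1)$ from the equal mixture of these two conditional laws. It remains to
multiply by $\rho$.
\end{proof}

\section{Two-sided estimates}

We apply Theorem \ref{thm:coupling} with $\varepsilon=\frac14$. With probability
tending to one, the loop $\rho^{-1}X(T\,\cdot)$ is then congruent to
\begin{equation}\label{eq:Z}
Z=\rho\chi+G+g,\qquad \|g\|\leq\rho^{-1/2}.
\end{equation}
Nothing else about $g$ will be used. The law of $G$ does not depend on $\rho$, so its
norm and its modulus of continuity are tight.

\subsection{Inradius and outradius}

Let $a_k,a_k'$ be independent standard normal variables. Define a stationary Gaussian
process on $\T$ by
$$\Xi(s)=\sum_{k\geq2}\frac{a_k\cos(2\pi ks)+a_k'\sin(2\pi ks)}{\pi\sqrt{2(k^2-1)}}.$$
For a continuous function $f:\T\to\R$ put
$$\mathcal M(f)=\min_{v\in\C}\max_{s\in\T}
\Big(f(s)-\Re\big(v\overline{\chi(s)}\big)\Big).$$

\begin{thm}\label{thm:radii}
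As $T\to\infty$,
$$T^{-1/2}\big(\Rout(X)-T,\ T-\Rin(X)\big)\longrightarrow
\big(\mathcal M(\Xi),\ \mathcal M(-\Xi)\big)$$
in law. Both coordinates of the limit are almost surely positive.
\end{thm}

\begin{proof}
Let $M=\|G\|+1$ and $f_v=\Re\big((G-v)\overline\chi\big)$. The set $\enc Z$ contains
$B(0,\rho-M)$ and lies in the closure of $B(0,\rho+M)$. So the centres $v$ of the
optimal inner and outer discs satisfy $|v|\leq2M$. The extrema of $\max_sf_v$ and
$\min_sf_v$ that appear below are attained in the same range of $v$. Uniformly in $s$
and in $|v|\leq2M$, we have
$$|Z(s)-v|=\rho+f_v(s)+o(1),$$
where $o(1)$ tends to zero in probability. A closed disc contains $\enc Z$ exactly when
it contains $Z(\T)$. Hence $\Rout(Z)=\rho+\min_v\max_sf_v+o(1)$.

Since $Z$ winds around $v$, the disc $B(v,\min_s|Z(s)-v|)$ lies in $\enc Z$.
Conversely, fix $s$ and consider the half-line from $v$ in the direction $\chi(s)$. Its
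last point in $\enc Z$ has the form $Z(s')$ with $d(s,s')\leq CM/\rho$. So any disc in
$\enc Z$ centred at $v$ has radius at most $|Z(s')-v|=\rho+f_v(s)+o(1)$. Hence
$\Rin(Z)=\rho+\max_v\min_sf_v+o(1)$.

The limit law is therefore that of $(\mathcal M(f_0),\mathcal M(-f_0))$. The term of
\eqref{eq:G} with index $2$ contributes a first harmonic to $f_0$, which does not
affect $\mathcal M$. For $k\geq2$, the $k$-th harmonic of $f_0$ comes from the indices
$1+k$ and $1-k$. Each of its two coefficients has variance
$$\frac1{4\pi^2}\Big(\frac1{k(k+1)}+\frac1{k(k-1)}\Big)=\frac1{2\pi^2(k^2-1)}.$$
This gives $\Xi$. Finally, almost surely all the functions
$\pm\Xi-\Re(v\overline\chi)$ have mean zero and do not vanish identically, so their
maxima are positive. The minimum over $v$ is attained, so it is positive as well.
\end{proof}

\begin{exmp}
Let $w(X)$ be the width of $\enc X$ in a fixed direction. By rotational invariance, it
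has the same law as the width in an independent uniformly distributed direction. The
width of \eqref{eq:Z} in the direction $\chi(s)$ equals
$2\rho+f_0(s)+f_0(s+\frac12)+o(1)$. Therefore $T^{-1/2}(w(X)-2T)$ converges in law to a
centred normal variable with variance
$$\frac2{\pi^2}\sum_{k=2,4,\ldots}\frac1{k^2-1}=\frac1{\pi^2}.$$
\end{exmp}

\subsection{Facets and local roughness}

The relevant scales of time and height are
\begin{equation}\label{eq:scales}
\tau=\Big(\frac{L}{16\pi^4\rho^2}\Big)^{1/3},\qquad
\sigma=4\pi^2\rho\tau^2=\sqrt{L\tau},\qquad\text{where }\ L=\tfrac13\log T.
\end{equation}
Note that $1/\tau$ is a constant multiple of $L^{-1/3}e^L$, and that
$\rho^{-1/2}=o(\sigma)$. For $u\in\T$ and $|t|\leq1/(2\tau)$ put
$$\psi_u(t)=\sigma^{-1}\Re\Big[\big(G(u+\tau t)-G(u)\big)\overline{\chi(u)}\Big].$$
By Proposition \ref{prop:Q} and L\'evy's modulus of continuity, there is an almost
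surely finite functional $M(G)$ such that, for all large $\rho$ and all such $u,t$,
\begin{equation}\label{eq:levy}
|G(u+\tau t)-G(u)|\leq M(G)\,\sigma\sqrt{1+|t|}.
\end{equation}

Let $\mathcal K$ be the set of absolutely continuous $\psi:\R\to\R$ with $\psi(0)=0$
and $I(\psi):=\frac12\int_\R(\psi')^2\leq1$. The following lemma is a variant of the
functional form of L\'evy's modulus (see \cite{M}). We derive it from Schilder's
theorem \cite[Theorem 5.2.3]{DZ}, by which $L^{-1/2}$ times a Brownian motion on a
compact interval satisfies the large deviation principle in the uniform norm, with
speed $L$ and good rate function $I$.

\begin{lem}\label{lem:strassen}
Fix $K,\delta>0$ and $\psi\in\mathcal K$ with $I(\psi)<1$. Measure distances in the
uniform norm on $[-K,K]$. With probability tending to one,
\begin{itemize}
\item[i)] every $\psi_u$, $u\in\T$, is within $\delta$ of an element of $\mathcal K$,
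\item[ii)] some $\psi_u$ is within $\delta$ of $\psi$.
\end{itemize}
\end{lem}

\begin{proof}
We have $\Q\ll\P$, and the increments of $\hat c_1\chi$ over times of order $\tau$ are
$O(\tau)=o(\sigma)$. By Proposition \ref{prop:Q}, we may thus replace $G$ by $W$ under
$\P$. If the increments of $W$ are further replaced by Brownian ones, then $\psi_u$
becomes $L^{-1/2}$ times a two-sided standard Brownian motion.

$i)$ On $[-K-1,K+1]$, the functions at distance at least $\delta/3$ from $\mathcal K$
form a closed set on which the infimum of $I$ exceeds $1$. By (B) and Schilder's
theorem, a given $\psi_u$ belongs to this set with probability at most $e^{-(1+c)L}$.
Since $1/\tau\leq e^L$, with probability tending to one this happens for no
$u_0\in\tau\Z\cap[0,1]$. Any other $u$ has the form $u_0+\tau t_0$ with $|t_0|\leq1$.
By \eqref{eq:levy},
$$\psi_u(t)=\psi_{u_0}(t_0+t)-\psi_{u_0}(t_0)+o(1)$$
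uniformly in $u$ and $|t|\leq K$. Such recentring preserves $\mathcal K$.

$ii)$ The arc $[0,\frac12]$ contains at least $c/\tau$ disjoint intervals of length
$2K\tau$. For Brownian increments they give independent trials. By Schilder's theorem,
each trial succeeds with probability at least $e^{-(1-c)L}$. By (B), the probability
that all of them fail is at most $2\exp(-cL^{-1/3}e^{cL})$, which tends to zero.
\end{proof}

The next lemma solves the two variational problems behind the constants. Write
$$r_*=24^{1/3},\qquad h_*=\max_{y\geq0}\big(\sqrt y-y^2/2\big)=3\cdot2^{-7/3}.$$
The maximum is attained at $y_*=2^{-2/3}$.

\begin{lem}\label{lem:var}
Let $\psi\in\mathcal K$, $f(t)=\psi(t)-t^2/2$ and $\delta\geq0$.
\begin{itemize}
\item[i)] If $f\leq\min\{f(a),f(a+r)\}+\delta$ on $[a,a+r]$, then
$r^3\leq(r_*r)^{3/2}+12\delta r$.
\item[ii)] If $\nu$ is a compactly supported probability measure on $\R$ with
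$|\int t\,d\nu|\leq\delta$, then $\int f\,d\nu\leq h_*+\sqrt\delta$.
\end{itemize}
\end{lem}

\begin{proof}
$i)$ Integration by parts and the Cauchy--Schwarz inequality give
\begin{align*}
-\delta r\leq\int_a^{a+r}\Big(\frac{f(a)+f(a+r)}2-f(t)\Big)dt
&=\int_a^{a+r}\Big(t-a-\frac r2\Big)f'(t)\,dt\\
&\leq\Big(\frac{r^3}6\Big)^{1/2}-\frac{r^3}{12}.
\end{align*}

$ii)$ Let $y=\int|t|\,d\nu$. We have $\int\psi\,d\nu=\int\psi'k$, where
$k(s)=\nu((s,\infty))$ for $s>0$ and $k(s)=-\nu((-\infty,s))$ for $s<0$. Moreover,
$$\int k^2\leq\nu((0,\infty))\int t_+\,d\nu+\nu((-\infty,0))\int t_-\,d\nu
\leq\frac{y+\delta}2.$$
Since $\int t^2d\nu\geq y^2$, we get
$\int f\,d\nu\leq\sqrt{y+\delta}-y^2/2\leq h_*+\sqrt\delta$.
\end{proof}

\begin{thm}\label{thm:local}
As $T\to\infty$, in probability,
$$\frac{\MFL(X)}{T^{2/3}(\log T)^{1/3}}\longrightarrow\Big(\frac4\pi\Big)^{1/3},
\qquad
\frac{\MLR(X)}{T^{1/3}(\log T)^{2/3}}\longrightarrow
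\frac18\Big(\frac3{\pi^2}\Big)^{1/3}.$$
The second limit is unchanged if $\partial\enc X$ is replaced by the whole range of $X$
in the definition of $\MLR(X)$.
\end{thm}

\begin{proof}
By \eqref{eq:scales},
$$(2\pi\rho^2\tau r_*)^3=\frac4\pi T^2\log T,\qquad
(\rho\sigma h_*)^3=\frac3{512\pi^2}T(\log T)^2.$$
So we have to show that the loop \eqref{eq:Z} satisfies
$\MFL(Z)/(2\pi\rho\tau)\to r_*$ and $\MLR(Z)/\sigma\to h_*$ in probability. It is enough
to argue on the event $\{M(G)+1\leq M\}$, for an arbitrary constant $M$.

\medskip
\emph{Local coordinates.} For $u\in\T$, introduce affine coordinates $(x,h)$ of a point
$z$ by
$$\big(z-Z(u)\big)\overline{\chi(u)}=\sigma h+2\pi i\rho\tau x .$$
The ratio of the vertical unit $\sigma$ to the horizontal unit $2\pi\rho\tau$ is
$2\pi\tau$, which tends to zero. Let $(x_u(t),h_u(t))$ be the coordinates of
$Z(u+\tau t)$, where $|t|\leq1/(2\tau)$. By \eqref{eq:Z} and \eqref{eq:levy},
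\begin{equation}\label{eq:near}
x_u(t)=t+o(1),\qquad h_u(t)=\psi_u(t)-t^2/2+o(1),
\end{equation}
uniformly in $u$ and in bounded $t$. Since $1-\cos\theta\geq\theta^2/5$ on
$[-\pi,\pi]$, along the whole loop we have
\begin{equation}\label{eq:far}
|x_u(t)|\leq|t|+1,\qquad h_u(t)\leq M\sqrt{1+|t|}-t^2/5 .
\end{equation}

Let $P_u=(0,H_u)$ be the highest point of $\conv Z$ on the line $x=0$. Choose a
supporting line of $\conv Z$ at $P_u$, and call $t$ a contact time if
$(x_u(t),h_u(t))$ lies on this line. Then $P_u$ is a convex combination of the points
given by the contact times. By \eqref{eq:far}, $0\leq H_u\leq C(M)$. Also
$x_u(\pm1)=\pm1+o(1)$ and $h_u(\pm1)\geq-C(M)$. So the slope of the supporting line is
bounded in modulus by a constant $D=D(M)$. By \eqref{eq:far}, there is $K=K(M)\geq3$
such that
\begin{equation}\label{eq:K}
h_u(t)\geq-D|x_u(t)|\quad\text{implies}\quad|t|\leq K.
\end{equation}
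In particular, $[-K,K]$ contains all contact times and all $t$ with $h_u(t)\geq0$.

Fix a small $\delta>0$. We say that $u$ has profile $f$ if
$$|x_u(t)-t|\leq\delta\quad\text{and}\quad|h_u(t)-f(t)|\leq\delta
\qquad\text{for }|t|\leq K.$$
By Lemma \ref{lem:strassen} and \eqref{eq:near}, with probability tending to one every
$u$ has a profile $f(t)=\psi(t)-t^2/2$ with $\psi\in\mathcal K$. Any prescribed profile
of this form with $I(\psi)<1$ occurs for some $u$, again with probability tending to
one.

\medskip
\emph{Upper bounds.} Consider a maximal segment in $\partial\conv Z$, with outer normal
$\chi(u)$. Its endpoints lie on the loop, at times $a$ and $a+r$ which both maximize
$h_u$. These times lie in $[-K,K]$. Lemma \ref{lem:var}$\,i)$, applied to the profile
of $u$, gives $r^3\leq(r_*r)^{3/2}+24\delta r$. The length of the segment is at most
$2\pi\rho\tau(r+2\delta)$. Letting $\delta\to0$ proves the upper bound for $\MFL$.

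For any $u$, there is a finitely supported probability measure $\nu$ on the contact
times with $\int x_u\,d\nu=0$ and $\int h_u\,d\nu=H_u$. Lemma \ref{lem:var}$\,ii)$
gives $H_u\leq h_*+\sqrt\delta+\delta$. The distance from $Z(u)$ to $\partial\conv Z$
is at most $\sigma H_u$. This proves the upper bound for $\MLR$, even with the maximum
taken over the whole range of $Z$.

\medskip
\emph{Lower bound for $\MFL$.} Fix $0<r<r_*$ and $\mu>1$ with $\mu^2r^3<24$. The
function $\psi(t)=\frac\mu2\min\{t^2,r^2/4\}$ has $I(\psi)=\mu^2r^3/24<1$. The
corresponding $f$ attains its maximum $f^*>0$ only at $\pm r/2$. Let $u$ have this
profile.

The whole loop lies below the level $f^*+\delta$. Its points at the times $\pm r/2$
have heights at least $f^*-\delta$. Hence $|H_u-f^*|\leq\delta$, and the supporting
line at $P_u$ has slope at most $C\delta$ in modulus. Every contact time therefore
satisfies $f(t)\geq f^*-C\delta$, with $C=C(K,r)$. Given $\eta\in(0,r/4)$, we can take
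$\delta$ so small that each contact point has abscissa within $\eta$ of $r/2$ or of
$-r/2$. Both cases occur, because $P_u$ has abscissa $0$. Thus $\partial\conv Z$
contains a segment of length at least $2\pi\rho\tau(r-2\eta)$. Now let $\eta\to0$ and
$r\to r_*$.

\medskip
\emph{Lower bound for $\MLR$.} Fix $\mu\in(1,y_*^{-1/2})$ and take
$\psi(t)=\mu\min\{|t|,y_*\}$, so that $I(\psi)=\mu^2y_*<1$. For the corresponding $f$
we have
$$f(\pm y_*)=h_0:=\mu y_*-y_*^2/2\in(0,1),\qquad f(\pm3)<-3.$$
Let $u$ have this profile. The convex hull of the four points of the loop at the times
$\pm y_*$ and $\pm3$ contains the rectangle $\{|x|\leq y_*/2,\ |h|\leq h_0-\delta\}$.
For large $\rho$ it follows that $\conv Z\supset B\big(Z(u),\sigma(h_0-\delta)\big)$.

Let $z$ be the last point of the loop on the half-line $\{x=0,\ h\geq0\}$. The rest of
the half-line lies outside $\enc Z$, so $z\in\partial\enc Z$. By \eqref{eq:K}, the time
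$t$ of this point lies in $[-K,K]$. As $x_u(t)=0$, we get $|t|\leq\delta$ and
$h_u(t)\leq3\delta$. Hence the distance from $z$ to $\partial\conv Z$ is at least
$\sigma(h_0-4\delta)$. It remains to let $\delta\to0$ and $\mu\to y_*^{-1/2}$, so that
$h_0\to h_*$.
\end{proof}

\end{document}
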